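# Necessary and Sufficient Conditions for Second Order Correctness of the Perturbation Bootstrap M-Estimator in Multiple Linear Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the regression model $y_i=x_i'\beta+\epsilon_i$, with known design vectors and independent errors, Das and Lahiri (2019) proved that a suitably studentized perturbation bootstrap approximates the law of the studentized M-estimator with error $o_p(n^{-1/2})$. They imposed Cramér's condition on both the errors and the perturbing weights, and left open whether it can be avoided. We replace both conditions by an exact criterion, which is sufficient under third moments and also necessary under fourth moments. For identically distributed errors and a model with an intercept, the criterion says that the score $\psi(\epsilon_1)$ is non-lattice, whichever admissible weights are used. The results cover Poisson and two-point weights, heteroscedastic errors, and scores with corners such as Huber's. For smooth scores with sixth moments, Cramér's condition on the score alone gives the rate $O_p(n^{-1})$ over convex sets, and this rate cannot be improved.

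**Keywords:** M-estimation, perturbation bootstrap, second order correctness, Edgeworth expansion, studentization, non-lattice distribution, Cramér's condition.

## 1. Introduction

We study the linear model
$$y_i=x_i'\beta+\epsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$
Here $x_1,x_2,\dots$ is a known non-random sequence in $\mathbb R^p$, the dimension $p$ is fixed, and $\epsilon_1,\epsilon_2,\dots$ are independent. The M-estimator $\bar\beta_n$ with score function $\psi$ is a root of
$$\sum_{i=1}^n x_i\psi(y_i-x_i'b)=0. \tag{1.2}$$
A bootstrap approximation to the law of the studentized $\bar\beta_n$ is *second order correct* (S.O.C.) if its uniform error is $o_p(n^{-1/2})$.

For the mean of independent and identically distributed (IID) variables, the conditions for this are well understood. Using the Edgeworth expansion (EE) of Esseen (1945), Singh (1981) showed that Efron's bootstrap is S.O.C. for non-lattice laws with a third moment, and is not for lattice laws. Bloznelis and Putter (2003) extended the positive result to Student's statistic under the same conditions. Helmers (1991) treated studentized U-statistics with a non-lattice linear part.

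The theory for regression rests mostly on Cramér's condition. Lahiri (1992) used it to prove that the residual bootstrap is S.O.C. for M-estimators. For $p=1$, Karabulut and Lahiri (1997) obtained such a result for a modified residual bootstrap without that condition. For least squares, the wild bootstrap was analysed by Liu (1988), Mammen (1993), Kline and Santos (2012), and Djogbenou, MacKinnon and Nielsen (2019). The last paper allows two-point weights under a Cramér type condition on the data. Poisson resampling of IID data was studied by Babu, Pathak and Rao (1999).

The perturbation bootstrap of Jin, Ying and Wei (2001) multiplies the terms of the objective function by random weights. Das and Lahiri (2019), hereafter DL, found the studentization that makes it S.O.C. (their Theorems 4.3 and 5.1). They require a twice differentiable score, and Cramér's condition both for $(\psi,\psi',\psi^2)(\epsilon_i)$ and for the centred weight jointly with its square. As stated, this excludes all discrete weights, Huber's score, and least squares, where $\psi'$ is constant. In their Section 6 they ask whether Cramér type conditions can be dispensed with.

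Das, Gregory and Lahiri (2019) later adapted the method to the adaptive Lasso. For logistic regression, Das and Das (2020) showed that it can fail with an integer covariate, and restored its accuracy by adding noise to the pivot. A related obstruction for self-normalized sums of signs appears in arXiv:2612.33613, Section 8.17.

We answer the question of DL for every $p$, with their pivots unchanged. Let $\iota=\sqrt{-1}$ and let $\varphi$ be the characteristic function of the centred weight. Under regularity and fourth moment conditions, the method is S.O.C. **if and only if**
$$\prod_{i=1}^\infty\big|Ee^{\iota t'x_i\psi(\epsilon_i)}\big|=0\quad\text{and}\quad\prod_{i=1}^\infty E\big|\varphi(t'x_i\psi(\epsilon_i))\big|=0\qquad\text{for every }t\ne0 .$$
Sufficiency needs only third moments, and the products may tend to zero arbitrarily slowly. We also obtain the optimal rate $O_p(n^{-1})$ without any continuity assumption on the weights.

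The first product condition is analogous to the criterion for the local limit theorem for bounded integer summands; see Dolgopyat and Hafouta (2020). That a continuity condition on the linear part of a statistic can suffice for an EE is known from Bai and Rao (1991) and Bentkus, Götze and van Zwet (1997). Our proof first uses Lindeberg's method to expand the law of the pivot plus a small independent noise. It then shows, by an argument modelled on Wiener's Tauberian theorem, that a fixed number of observations can take the place of the noise.

Section 2 defines the pivots and Section 3 lists the assumptions. Results for IID errors are in Section 4, and the general criterion is in Section 5. Section 6 contains the proofs and Section 7 concludes.

## 2. Description of Perturbation Bootstrap

Let $G_1^*,G_2^*,\dots$ be IID non-negative weights with positive mean. The bootstrap estimator $\beta_n^*$ is a root of
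$$\sum_{i=1}^n x_i\psi(y_i-x_i'b)G_i^*=0. \tag{2.1}$$
Rescaling the weights changes neither $\beta_n^*$ nor the pivots of DL. We therefore take $EG_1^*=1$ and write $\xi_i=G_i^*-1$.

If there are several roots, $\bar\beta_n$ is one nearest to $\beta$, and $\beta_n^*$ is one nearest to $\bar\beta_n$. For monotone $\psi$ the set of roots is convex, so by Proposition 4.1 the root is unique with high probability. Undefined quantities are set to zero.

Put $\bar\epsilon_i=y_i-x_i'\bar\beta_n$, $\epsilon_i^*=y_i-x_i'\beta_n^*$, $A_n=n^{-1}\sum x_ix_i'$, and
$$\bar A_{1n}=\frac1n\sum x_ix_i'\psi'(\bar\epsilon_i),\qquad \bar A_{2n}=\frac1n\sum x_ix_i'\psi^2(\bar\epsilon_i),$$
$$A_{1n}^*=\frac1n\sum x_ix_i'\psi'(\epsilon_i^*)G_i^*,\qquad A_{2n}^*=\frac1n\sum x_ix_i'\psi^2(\epsilon_i^*)\xi_i^2 .$$
Let $\tau_n,s_n^2,\tilde\tau_n^*,\tilde s_n^{*2}$ be the same four averages without the factor $x_ix_i'$. Set $\hat\sigma_n=s_n/\tau_n$ and $\tilde\sigma_n^*=\tilde s_n^*/\tilde\tau_n^*$. The pivots of DL for IID errors are
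$$H_n=\sqrt n\,\hat\sigma_n^{-1}A_n^{1/2}(\bar\beta_n-\beta),\qquad \tilde H_n^*=\sqrt n\,(\tilde\sigma_n^*)^{-1}\hat\sigma_n\bar A_{2n}^{-1/2}\bar A_{1n}(\beta_n^*-\bar\beta_n).$$
For general independent errors they are
$$\breve H_n=\sqrt n\,\bar A_{2n}^{-1/2}\bar A_{1n}(\bar\beta_n-\beta),\qquad \breve H_n^*=\sqrt n\,(A_{2n}^*)^{-1/2}A_{1n}^*(\beta_n^*-\bar\beta_n).$$
We write $P_*$ and $E_*$ for probability and expectation given the errors. For a class $\mathscr B$ of Borel sets, put
$$\Delta_n(\mathscr B)=\sup_{B\in\mathscr B}\big|P_*(\tilde H_n^*\in B)-P(H_n\in B)\big|,$$
and define $\breve\Delta_n(\mathscr B)$ likewise from $\breve H_n^*$ and $\breve H_n$. Such suprema are assumed measurable.

## 3. Assumptions

Let $\Phi$ and $\phi$ be the standard normal law and density on $\mathbb R^p$, and let $B^\varepsilon$ be the $\varepsilon$-neighbourhood of $B$. As in DL, $\mathscr B$ is any class with
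$$\sup_{B\in\mathscr B}\Phi\big((\partial B)^\varepsilon\big)=O(\varepsilon)\quad\text{as }\varepsilon\downarrow0. \tag{3.1}$$
The class $\mathscr C$ of convex Borel sets satisfies (3.1) (Bhattacharya and Rao (1986), Section 3). So does the smaller class $\mathscr H$ of half-spaces.

Define $v_i=x_i\psi(\epsilon_i)$, $m_i=1+|x_i|$,
$$A_{1n}=\frac1n\sum x_ix_i'E\psi'(\epsilon_i),\qquad A_{2n}=\frac1n\sum x_ix_i'E\psi^2(\epsilon_i),$$
$$\rho_i=m_i|\psi(\epsilon_i)|+m_i^2\big(1+|\psi'(\epsilon_i)|\big)+m_i^{3/2}|\psi''(\epsilon_i)|^{1/2}.$$
Non-negative variables $Z_i$ are *Cesàro uniformly integrable* (CUI) if $\sup_n n^{-1}\sum_{i\le n}EZ_i1(Z_i>L)\to0$ as $L\to\infty$. By truncation, independent variables with CUI absolute values obey the weak law of large numbers.

The following four assumptions are in force throughout.

**(A.1)** (i) $\psi$ is continuous, and is twice differentiable outside a finite, possibly empty, set $\mathcal K$. For some $\alpha\in(0,1]$, we have $|\psi''(a)-\psi''(b)|\le C|a-b|^\alpha$ whenever $0<b-a\le1$ and $[a,b]\cap\mathcal K=\emptyset$. On $\mathcal K$, the symbols $\psi'$ and $\psi''$ denote left limits.

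(ii) On a fixed neighbourhood of $\mathcal K$, the $\epsilon_i$ have densities $f_i$ that are bounded and Hölder continuous of order $\alpha$, uniformly in $i$. This is void if $\mathcal K=\emptyset$.

**(A.2)** $E\psi(\epsilon_i)=0$ for all $i$, and $|A_{1n}^{-1}|+|A_{2n}^{-1}|=O(1)$.

**(A.3)** $\{\rho_i^3\}$ is CUI.

**(A.4)** The weights are independent of the errors, and $E\xi_1^2=E\xi_1^3=1$.

The next assumption is used only for necessity, and the last only for the rate $n^{-1}$.

**(A.5)** $\{m_i^4\psi^4(\epsilon_i)\}$ is CUI and $E\xi_1^4<\infty$.

**(A.6)** $\mathcal K=\emptyset$, $\alpha=1$, $\sum_{i\le n}E\rho_i^6=O(n)$ and $E\xi_1^4<\infty$.

Assumption (A.1) admits the scores of Huber, Hampel and Tukey. Assumption (A.4) is the moment matching condition of DL. The following example relates (A.3) and (A.5) to their moment conditions.

**Example 3.1.** For IID errors, (A.3) holds if $\sum_{i\le n}|x_i|^{6+\upsilon}=O(n)$ for some $\upsilon>0$ and
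$$E|\psi(\epsilon_1)|^3+E|\psi'(\epsilon_1)|^3+E|\psi''(\epsilon_1)|^{3/2}<\infty .$$
The design condition follows from the assumptions of DL (their Lemma 6.3). In place of $3,3,3/2$ they assume the exponents $4,4,2$, which also give the first part of (A.5).

For non-IID errors, DL assume bounded averages of $|x_i|^{12}$, $E|\psi(\epsilon_i)|^{6+\upsilon}$, $E|\psi'(\epsilon_i)|^{6+\upsilon}$ and $E|\psi''(\epsilon_i)|^{4+\upsilon}$. Hölder's inequality then bounds the average $(1+c)$th moments of $\rho_i^3$ and $m_i^4\psi^4(\epsilon_i)$ for some $c>0$. Both sequences are therefore CUI.

## 4. Main Results

### 4.1. Rate of Perturbation Bootstrap Approximation

We begin with existence of the estimators, which does not require identically distributed errors.

**Proposition 4.1.** *Under (A.1)–(A.4) there is $\gamma>0$ with the following property, where $r_n=n^{-1/2+\gamma}$. With probability $1-o(n^{-1/2})$, equation (1.2) has exactly one root within distance $r_n$ of $\beta$. With $P_*$-probability $1-o_p(n^{-1/2})$, equation (2.1) has exactly one root within distance $r_n$ of $\bar\beta_n$.*

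A real random variable is *lattice* if it is supported by a set $a+h\mathbb Z$.

**Theorem 4.1.** *Let the errors be IID and let (A.1)–(A.4) hold.*

*(a) If $\psi(\epsilon_1)$ is non-lattice, then $\Delta_n(\mathscr B)=o_p(n^{-1/2})$ for every class satisfying (3.1).*

*(b) Suppose that (A.5) holds and the model has an intercept. If $\psi(\epsilon_1)$ is lattice, then for some $c>0$,*
$$\liminf_{n\to\infty}P\big(\sqrt n\,\Delta_n(\mathscr H)>c\big)>0 .$$

**Theorem 4.2.** *Let the errors be IID and let (A.1)–(A.4) and (A.6) hold.*

*(a) If $\limsup_{|s|\to\infty}|Ee^{\iota s\psi(\epsilon_1)}|<1$, then $\Delta_n(\mathscr C)=O_p(n^{-1})$.*

*(b) If $p=1$, $x_i=1$, $\psi(x)=x$ and the errors are standard normal, then $\liminf_n P(n\Delta_n(\mathscr H)>L)>0$ for every $L$.*

**Remark 4.1.** By Example 3.1, Theorem 4.1(a) contains Theorem 4.3(b) of DL. It also drops their non-singularity condition on the joint second moments of the scores and their derivatives. The third moments of the score and the weights enter the EE itself.

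### 4.2. Examples

**Example 4.1.** Take least squares with a design as in (A.2) and Example 3.1. Theorem 4.1(a) asks only that $\epsilon_1$ be non-lattice, with mean zero and a finite third moment. These are the conditions of Singh (1981), and they allow a law with support $\{-1,0,\sqrt2\}$. The weights may be Poisson with mean one. They may also take the values $(3\mp\sqrt5)/2$ with probabilities $(5\pm\sqrt5)/10$, which is the law of Mammen (1993) shifted by one.

**Example 4.2.** Take Huber's score $\psi(x)=\max\{-k,\min(x,k)\}$ and the same design. Suppose that $E\psi(\epsilon_1)=0$ and that $\epsilon_1$ has a positive density, Hölder continuous near $\pm k$. Then the method is S.O.C. for all weights satisfying (A.4). No moment of $\epsilon_1$ is needed.

## 5. Extension to independent and non-identically distributed errors

Let $\chi_i(t)=Ee^{\iota t'v_i}$ and $\varphi(s)=Ee^{\iota s\xi_1}$. We use three conditions.

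**(N.1)** $\prod_{i=1}^\infty|\chi_i(t)|=0$ for every $t\in\mathbb R^p\setminus\{0\}$.

**(N.2)** $\prod_{i=1}^\infty E|\varphi(t'v_i)|=0$ for every $t\in\mathbb R^p\setminus\{0\}$.

**(N.3)** $\limsup_n\sup_{|t|\ge b}n^{-1}\sum_{i\le n}|\chi_i(t)|<1$ for every $b>0$.

### 5.1. Rate of Perturbation Bootstrap Approximation

**Theorem 5.1.** *Let (A.1)–(A.4) hold and let $\mathscr B$ satisfy (3.1). There are non-random polynomials $\pi_n$, of degree at most three and with bounded coefficients, such that the following hold with $\Psi_n(B)=\int_B(1+n^{-1/2}\pi_n)\phi$.*

*(a) Under (N.1), $\ \sup_{B\in\mathscr B}|P(\breve H_n\in B)-\Psi_n(B)|=o(n^{-1/2})$.*

*(b) Under (N.2), $\ \sup_{B\in\mathscr B}|P_*(\breve H_n^*\in B)-\Psi_n(B)|=o_p(n^{-1/2})$. Hence (N.1) and (N.2) together give*
$$\breve\Delta_n(\mathscr B)=o_p(n^{-1/2}).$$

*(c) If (A.5) holds and either (N.1) or (N.2) fails, then $\liminf_nP(\sqrt n\,\breve\Delta_n(\mathscr H)>c)>0$ for some $c>0$.*

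*(d) Under (A.6) and (N.3), $\ \breve\Delta_n(\mathscr C)=O_p(n^{-1})$.*

*For IID errors, all four statements also hold for $H_n$, $\tilde H_n^*$ and $\Delta_n$, with their own polynomials $\pi_n$.*

The next proposition gives ways to check the conditions.

**Proposition 5.1.** *Let (A.1)–(A.4) hold.*

*(a) Both (N.1) and (N.2) follow from*
$$\sum_{i=1}^\infty\big(1-|\chi_i(t)|\big)=\infty\quad\text{for every }t\neq0. \tag{5.1}$$

*(b) If the weights are non-lattice, then (N.2) holds.*

*(c) Let the errors be IID. If $\psi(\epsilon_1)$ is non-lattice, then (5.1) holds. If it is lattice, then (5.1) holds exactly when $\sum_i\operatorname{dist}(t'x_i,\mathbb Z)^2=\infty$ for every $t\ne0$.*

*(d) If $\limsup_i\sup_{|s|\ge b}|Ee^{\iota s\psi(\epsilon_i)}|<1$ for every $b>0$, then (N.3) and (5.1) hold.*

**Remark 5.1.** By part (d) and Example 3.1, Theorem 5.1(c) of DL is a special case of Theorem 5.1(a)–(b).

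**Remark 5.2.** The errors and the weights may both be lattice. Take least squares with $p=1$, centred Poisson errors and $x_i=1+i^{-a}$, where $a>0$. For any weights satisfying (A.4) and having a fourth moment, the method is S.O.C. exactly when $a\le1/2$. Indeed, (5.1) holds for $a\le1/2$, and (N.1) fails at $t=2\pi$ for $a>1/2$.

**Remark 5.3.** Condition (N.2) does not follow from (N.1). Take least squares with $x_i=1$, let $\epsilon_1$ be uniform on $(-1,1)$, and let the other errors be symmetric signs. Then (N.1) holds, so non-lattice weights are S.O.C. Poisson weights are not, since (N.2) fails at $t=2\pi$.

## 6. Proofs

The letters $c,C$ denote positive non-random constants that may change from line to line, and $\|\cdot\|$ is the total variation or $L^1$ norm. A random sequence $R$ is *negligible* if $P(|R|>\varepsilon)=o(n^{-1/2})$ for every $\varepsilon>0$. Fix a symmetric Schwartz function $K$ on $\mathbb R^p$ whose Fourier transform has compact support and equals one on the unit ball. Put $K_h=h^{-p}K(\cdot/h)$.

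For a sequence $\eta=(\eta_i)$ of real random variables, define
$$N(\eta)^2=\sum_i\big(1-|Ee^{\iota\eta_i}|^2\big)=2\sum_iE\sin^2(\eta_i^{\rm s}/2),$$
where the superscript ${\rm s}$ denotes the difference of two independent copies. The second form and Minkowski's inequality show that $N$ satisfies the triangle inequality. Elementary bounds, including $x^2/2-|x|^3/6\le1-\cos x\le x^2/2$, give
$$1-N^2\le\prod_i|Ee^{\iota\eta_i}|^2\le e^{-N^2},\qquad \sum_i\big(\operatorname{Var}\eta_i-2E|\eta_i|^3\big)\le N^2\le\sum_i\operatorname{Var}\eta_i. \tag{6.1}$$

The original and bootstrap pivots will be treated in one framework. For each $n$, let $(X_i,Y_i)\in\mathbb R^p\times\mathbb R^k$, $i\le n$, be independent with mean zero, and let $M:\mathbb R^k\to\mathbb R^{p\times p}$ be smooth. All of these may depend on $n$. Put
$$W=n^{-1/2}\sum X_i,\qquad U=n^{-1}\sum Y_i,\qquad T_0=M(U)W,$$
$$\delta_i=n^{-1/2}\big(|X_i|+|Y_i|^{1/2}\big),\qquad \ell_{ni}=E\min(\delta_i^3,\delta_i^4),\qquad \ell_n=n^{-1}+\sum\ell_{ni}.$$
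Call the array *regular* if:

- $\operatorname{Cov}W=I+O(n^{-1})$ and $\sum E\delta_i^3=O(n^{-1/2})$;
- $M(0)=I$, and $M(u)-I$ has operator norm at most $1/2$ for all $u$;
- each derivative of $M$ is bounded uniformly in $u$ and $n$.

Let $\dot M$ be the derivative of $M$ at zero, and put $Q(z)=n^{-1}\sum E\{(X_i'z)\dot M[Y_i]\}z$. The EE of the array is the signed measure $\Psi_n$ with density $(1+n^{-1/2}\pi_n)\phi$, where
$$\pi_n(z)=\frac1{6n}\sum E\big\{(X_i'z)^3-3|X_i|^2X_i'z\big\}+z'Q(z)-\operatorname{div}Q(z). \tag{6.2}$$
The bounds in the first two lemmas depend only on the constants in their hypotheses.

**Lemma 6.1.** *Consider a regular array, and let $\mathcal E=\{\max_i\delta_i\le1\}$.*

*(a) We have $P(\mathcal E^c)\le\ell_n$. For every $j\ge0$, $E[|W|^j;\mathcal E]=O(1)$ and $E[|U|^2(1+|W|)^j;\mathcal E]=O(\ell_n)$.*

*(b) If $|g|\le C$ and the derivatives of $g$ of order at most $9$ are bounded by $Cn^{1/4}$, then $Eg(T_0)=\int g\,d\Psi_n+O(\ell_n)$.*

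**Proof.** Put $(a_i,b_i)=(n^{-1/2}X_i,n^{-1}Y_i)1(\delta_i\le1)$. This truncation changes the first three moments of $n^{-1/2}X_i$, the mean of $n^{-1}Y_i$, and their cross moment by at most $\ell_{ni}$. Splitting at $\delta_i=1$ gives $(E\delta_i^3)^{4/3}\le C\ell_{ni}$, and hence
$$(E\delta_i^2)^2+E\delta_i^2\,E\delta_i^3\le C\ell_{ni}. \tag{6.3}$$

(a) The first claim is a union bound. Since $|a_i|,|b_i|\le1$, a joint cumulant of coordinates of $(a_i,b_i)$ is

- $O(E\delta_i^2)$ if it contains no coordinate of $b_i$;
- $O(E\delta_i^3)$ if it contains one;
- $O(\ell_{ni})$ if it contains two.

Summed over $i$, these are $O(1)$, $O(n^{-1/2})$ and $O(\ell_n)$. Expanding moments in cumulants proves the other two claims. It also bounds every moment of every partial sum of the $a_i$.

(b) Let $z_i$ be independent centred normal vectors with covariances $n^{-1}\operatorname{Cov}X_i$. Put $f(w,u)=g(M(u)w)$ and $\bar f(w,u)=Ef(w+\sum z_i,u)$. Say that a function has *type* $(j,L)$ if its derivatives of order at most $j$ are bounded by $CL(1+|w|)^9$. Then $f$ has type $(9,n^{1/4})$. The function $\bar f$ has type $(9,1)$, because its derivatives can be put on the normal density.

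Let $\mathcal L_i=E\{\frac16(X_i'\nabla_w)^3+(X_i'\nabla_w)(Y_i'\nabla_u)\}$. Taylor's formula and (6.3) give
$$Eh(a_i,b_i)-Eh(z_i,0)=\begin{cases}O(L\,E\delta_i^3),& h\text{ of type }(3,L),\\ n^{-3/2}\mathcal L_ih(0,0)+O(\ell_{ni}),& h\text{ of type }(4,1).\end{cases} \tag{6.4}$$
In the second case the remainder for $(a_i,b_i)$ is $O(|a_i|^4+|a_i|^2|b_i|+|b_i|^2)$. In the first case we also have $Eh(z_i,0)-h(0,0)=O(L\,E\delta_i^2)$.

A *hybrid* is a function $h(w,u)=Ef((w,u)+\sum s_i)$, where each $s_i$ is $(a_i,b_i)$, $(z_i,0)$ or $0$. By the moment bounds, every hybrid has type $(9,n^{1/4})$. We replace the $s_i$ by $(z_i,0)$ one at a time, in three passes.

First suppose that at most two $s_i$ are zero. Apply the first case of (6.4) to derivatives and translates, and note that $E\delta_i^2=O(n^{-1/3})$. This shows that $h-\bar f$ has type $(6,n^{1/4-1/3})$. So $h$ has type $(6,1)$.

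Next suppose that $s_i$ is the only zero. Repeating the replacement with the improved bound shows that the derivatives of $h-\bar f$ of order at most three are $O(n^{-1/2}+E\delta_i^2)$ at the origin.

Finally, the second case of (6.4), together with (6.3), gives
$$Ef\Big(\sum(a_i,b_i)\Big)=\bar f(0,0)+n^{-3/2}\sum\mathcal L_i\bar f(0,0)+O(\ell_n).$$
The left side is $Eg(T_0)+O(\ell_n)$. On the right, replacing $\operatorname{Cov}W$ by $I$ costs $O(n^{-1})$. Gaussian integration by parts then yields (6.2). ∎

**Lemma 6.2.** *Consider a regular array. Suppose that $c_1\sqrt n\le\lambda_n\le n$ for some $c_1>0$, and that*
$$N\big((n^{-1/2}t'X_i)_{i\le n}\big)\ge c_1\min(|t|,\sqrt n)\qquad\text{for }|t|\le\lambda_n. \tag{6.5}$$
*There is $c_2\in(0,1/4]$, depending only on $c_1$ and the bound for $\sqrt n\sum E\delta_i^3$, with the following property. Let $\zeta_1\in\mathbb R^p$ and $\zeta_2\in\mathbb R^k$ be independent of each other and of the array. Let them have fixed symmetric Schwartz densities whose Fourier transforms vanish outside the ball of radius $c_2$. Put $T_1=M(U+n^{-1}\zeta_2)W$. Then*
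$$\sup_{B\ {\rm Borel}}\big|P(T_1+\lambda_n^{-1}\zeta_1\in B)-\Psi_n(B)\big|=O(\ell_n).$$

By (6.1), every regular array satisfies (6.5) with $\lambda_n=c_1\sqrt n$ if $c_1$ is small enough.

**Proof.** *Step 1: conditioning.* Let $E_i=\{\sqrt n\,\delta_i\le L\}$. Let $\mathcal F$ be generated by the indicators of the $E_i$ and by those $(X_i,Y_i)$ for which $E_i$ fails. Given $\mathcal F$, the remaining pairs are independent and bounded.

Write $N(t)$ for the left side of (6.5), and $N_{\mathcal F}(t)$ for its conditional version. If $E_i^\circ$ is the event $E_i$ for the independent copy, then
$$EN_{\mathcal F}(t)^2\ge\sum E\big[1-\cos(n^{-1/2}t'X_i^{\rm s});\,E_i\cap E_i^\circ\big]\ge N(t)^2-CL^{-1}\min(|t|^2,n).$$
Fix $L\ge1$ with $C/L\le c_1^2/2$. The summands of $N_{\mathcal F}(t)^2$ are independent and at most $L^2\min(|t|^2,n)/n$, and $N_{\mathcal F}$ is $L$-Lipschitz. Hoeffding's inequality on a grid of unit mesh therefore gives, with probability $1-O(e^{-cn})$,
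$$N_{\mathcal F}(t)\ge\tfrac12c_1\min(|t|,\sqrt n)-C\qquad\text{for all }|t|\le\lambda_n. \tag{6.6}$$
Put $w=E(W|\mathcal F)$ and $u=E(U|\mathcal F)$. Let $\mathcal G\in\mathcal F$ be the event that (6.6) holds and $|w|\le n^{1/4}$. Lemma 6.1(a) for $W$ and Hoeffding's inequality for $W-w$ give $P(\mathcal G^c)=O(\ell_n)$.

*Step 2: high frequencies.* We show that on $\mathcal G$, for every $j$,
$$E(e^{\iota t'T_1}|\mathcal F)=O(n^{-j})\qquad\text{uniformly in } n^{1/40}\le|t|\le\lambda_n/2. \tag{6.7}$$
Put $Z=(Z_1,Z_2)=(W-w,\ \sqrt n(U-u)+n^{-1/2}\zeta_2)$ and $s=M(u)'t$. Then $t'T_1=s'(w+Z_1)+\Theta(Z)$, where
$$\Theta(y)=t'\{M(u+n^{-1/2}y_2)-M(u)\}(w+y_1).$$
On $|y|\le2n^{1/4}$, each derivative of $\Theta$ of positive order is $O(|t|n^{-1/4})$.

Let $\chi_0$ be a smooth cutoff equal to one on the unit ball and zero outside the ball of radius two. Since $P(|Z|>n^{1/4}|\mathcal F)=O(n^{-j})$, we may replace $e^{\iota\Theta(y)}$ by $F(y)=\chi_0(n^{-1/4}y)e^{\iota\Theta(y)}$.

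The derivatives of $F$ of order $l$ are $O((|t|n^{-1/40})^l)$. Repeated integration by parts gives $\int|\hat F|\le n^C$ and $\int_{|\sigma|>c_2|t|}|\hat F(\sigma)|\,d\sigma=O(n^{-j})$. By Fourier inversion, it remains to bound the conditional characteristic function of $Z$ at $(s+\sigma_1,\sigma_2)$ for $|\sigma|\le c_2|t|$.

Because of $\zeta_2$, this function vanishes unless $|\sigma_2|\le c_2\sqrt n$. Also $|t|/4\le|s+\sigma_1|\le2|t|$. By (6.1), (6.6) and the triangle inequality, its modulus is at most
$$\exp\Big\{-\tfrac12\big(N_{\mathcal F}(s+\sigma_1)-L^2c_2\min(|t|,\sqrt n)\big)_+^2\Big\}\le\exp(-cn^{1/20})$$
when $c_2$ is small. This proves (6.7).

*Step 3: low frequencies.* Let $h=n^{-1/40}$ and $\mathsf P=P(\mathcal G\cap\{T_1+\lambda_n^{-1}\zeta_1\in\cdot\})$. The Fourier transform of $\mathsf P-\mathsf P*K_h$ is supported in the range of (6.7). So this measure has a density that is $O(n^{-j})$ for every $j$. Its variation outside $\{|x|\le n\}$ is $O(n^{-2})$ by Chebyshev's inequality. Therefore
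$$P(T_1+\lambda_n^{-1}\zeta_1\in B)=Eg(T_1)+O(\ell_n),\qquad g(x)=E(1_B*K_h)(x+\lambda_n^{-1}\zeta_1).$$
Since $h^{-9}\le n^{1/4}$, Lemma 6.1(b) applies to $g$ with $\zeta_2$ added to $Y_n$. This addition leaves $\Psi_n$ and the order of $\ell_n$ unchanged. Finally, $\int g\,d\Psi_n=\Psi_n(B)+O(n^{-1})$, because $E\zeta_1=0$ and all moments of $K$ of positive order vanish. ∎

**Lemma 6.3.** *Let $V_1,V_2,\dots$ be independent centred vectors in $\mathbb R^p$, and let $\mu_q$ be the law of $V_1+\dots+V_q$. Suppose that $\hat\mu_q(t)\to0$ for each $t\neq0$, and that for infinitely many $q$,*
$$\sum_{i\le q}E|V_i|^3\le Cq,\qquad \sum_{i\le q}\operatorname{Cov}V_i\ge cqI. \tag{6.8}$$
*Then $\|f*\mu_q\|\to0$ for every $f\in L^1$ with $\int f=0$.*

**Proof.** The norm is non-increasing in $q$, so we consider only $q$ satisfying (6.8). Approximate $f$ in $L^1$ by a Schwartz function with integral zero, and then by $f*K_\varepsilon-f*K_{1/\varepsilon}$. We may thus assume that $\hat f$ is smooth with compact support $D\not\ni0$. By Dini's theorem, $\sup_D|\hat\mu_q|\to0$.

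Put $N_q(t)=N((t'V_i)_{i\le q})$. By (6.1), $N_q(t)\ge c\sqrt q\,|t|$ for $|t|\le c$. If $t_0$ minimizes $N_q$ on a closed ball of diameter $c$, then on that ball
$$2N_q(t)\ge N_q(t)+N_q(t_0)\ge N_q(t-t_0)\ge c\sqrt q\,|t-t_0|.$$
Covering $D$ by finitely many such balls gives $\int_D|\hat\mu_q|=O(q^{-p/2})$. Hence $\int|f*\mu_q|^2=o(q^{-p/2})$ by Plancherel's theorem.

By the Cauchy–Schwarz inequality, the integral of $|f*\mu_q|$ over $\{|x|\le L\sqrt q\}$ tends to zero for each $L$. The remaining integral is at most $C/L^2$ by Chebyshev's inequality. ∎

**Lemma 6.4.** *Consider a regular array with $\ell_n=o(n^{-1/2})$. For each fixed $i$, suppose that $E(|X_i|^3+|Y_i|^{3/2})=O(1)$ and that $X_i$ converges in law to $V_i$, where $(V_i)$ is as in Lemma 6.3. If $\sqrt n(T-T_0)$ is negligible, then*
$$\sup_{B\in\mathscr B}|P(T\in B)-\Psi_n(B)|=o(n^{-1/2}).$$

**Proof.** Fix $q$ and $\varepsilon\in(0,1)$. Replace the first $q$ pairs by zero, and mark quantities from the new array by a minus sign. This array is regular, and its EE differs from $\Psi_n$ by $O(n^{-3/2})$. Apply Lemma 6.2 to it with $\lambda_n=c_1\sqrt n$. The density $\kappa$ of $\zeta=\zeta_1/c_1$ does not depend on $q$.

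The sum $V=\sum_{i\le q}X_i$, with law $\mu$, is independent of $T_1^-$. Moreover,
$$|\sqrt n(T_0-T_1^-)-V|\le Cn^{-1/2}\Big|\sum_{i\le q}Y_i\Big||W|+C|U^-||V|+Cn^{-1/2}|\zeta_2||W^-|.$$
Each term is negligible by Lemma 6.1(a). For the first, use $P(|\sum_{i\le q}Y_i|>n^{2/5})=O(n^{-3/5})$. For the second, use the independence of $U^-$ and $V$.

Let $\nu$ be the uniform density on the ball of radius $\varepsilon$. For $D=B^{3\varepsilon/\sqrt n}$ or $D=B\setminus(\partial B)^{3\varepsilon/\sqrt n}$, put
$$F(v)=P(T_1^-+n^{-1/2}v\in D).$$
Up to $o(n^{-1/2})$, the probability $P(T\in B)$ lies between the two values of $\int F\,d(\nu*\mu)$. By (3.1) and the Cauchy–Schwarz inequality, $|\Psi_n(D)-\Psi_n(B)|\le C\varepsilon n^{-1/2}+o(n^{-1/2})$.

Lemma 6.2 gives $F*\kappa(v)=\Psi_n(D-n^{-1/2}v)+o(n^{-1/2})$, uniformly in $v$ and $B$. The laws $\mu$, $\nu*\mu$ and $\kappa*\mu$ have mean zero and bounded variances. So the integral of $F*\kappa$ against each of them is $\Psi_n(D)+o(n^{-1/2})$. Since $\int F\,d(\kappa*\mu)=\int F*\kappa\,d\mu$, we obtain
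$$\int F\,d(\nu*\mu)-\Psi_n(D)=\int(F-F*\kappa)\,d\big((\nu-\kappa)*\mu\big)+o(n^{-1/2}). \tag{6.9}$$

To bound the integrand, choose $L$ with $P(|\zeta|\le L)\ge1/2$, and put $A=(\partial B)^{(|y|+4+L)/\sqrt n}$. Then
$$|F(v)-F(v+y)|\le2P\big(T_1^-+n^{-1/2}(v+\zeta)\in A\big)\le2\Phi(A-n^{-1/2}v)+Cn^{-1/2}.$$
The Cauchy–Schwarz inequality gives $|\Phi(A-s)-\Phi(A)|^2\le\Phi(A)(e^{|s|^2}-1)$, and so $\Phi(A-s)\le2\Phi(A)+C|s|^2$ for all $s$. Using (3.1) and integrating against $\kappa(y)$, we get for large $n$
$$|F(v)-F*\kappa(v)|\le Cn^{-1/2}+C|v|^2/n,$$
with $C$ independent of $q$ and $\varepsilon$.

Weak convergence of $\mu$ to $\mu_q$ implies $\|(\nu-\kappa)*(\mu-\mu_q)\|\to0$. Thus (6.9) yields
$$\limsup_n\sqrt n\sup_{B\in\mathscr B}|P(T\in B)-\Psi_n(B)|\le C\varepsilon+C\|(\nu-\kappa)*\mu_q\|.$$
Let $q\to\infty$, using Lemma 6.3, and then let $\varepsilon\to0$. ∎

We now return to the regression model. Put $d_i=\min\{1,\operatorname{dist}(\epsilon_i,\mathcal K)\}$. If $\mathcal K\neq\emptyset$, decrease $\alpha$ to at most $1/4$ and add $m_i^2d_i^{-\alpha}$ to $\rho_i$. This preserves (A.3), because $\{m_i^6\}$ is CUI and $\sup_iEd_i^{-7\alpha/2}<\infty$. Set $\gamma=\alpha/100$ and $r_n=n^{-1/2+\gamma}$.

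Let $h_i(\theta)=(x_ix_i'\psi',\ \psi',\ x_ix_i'\psi^2,\ \psi^2)$, with the functions evaluated at $\epsilon_i-x_i'\theta$. Its derivative $\dot h_i$ at zero exists almost surely. Its jump part is $J_i(\theta)=(x_ix_i',1,0,0)\,J(\epsilon_i,x_i'\theta)$, where
$$J(e,s)=\sum_{a\in\mathcal K}\{\psi'(a+)-\psi'(a-)\}\{1(e-s>a)-1(e>a)\}.$$
Let $\Omega_i$ multiply the first two blocks by $G_i^*$ and the last two by $\xi_i^2$. Assumption (A.4) gives
$$E\Omega_i=I,\qquad E\xi_i(\Omega_i-I)=I. \tag{6.10}$$

**Lemma 6.5.** *(a) Almost surely, $|h_i(0)|+|\dot h_i|\le C\rho_i^2$ and, with $z=\rho_i|\theta|$,*
$$|h_i(\theta)-h_i(0)-\dot h_i\theta-J_i(\theta)|\le C\rho_i(z^{1+\alpha}+z^6).$$
*If $z\le1$, then $|x_i\psi(\epsilon_i-x_i'\theta)-v_i|\le Cz$ and $|h_i(\theta)-h_i(0)|\le C\min(\rho_i,\rho_i^2|\theta|^\alpha)$.*

*(b) There are bounded non-random linear maps $\mathbf d_n$ and $c_3\in(0,1/2]$ such that, with probability $1-o(n^{-1/2})$,*
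$$\sup_{|\theta|\le2r_n}\Big|n^{-1}\sum\Omega_iJ_i(\theta)-\mathbf d_n\theta\Big|\le n^{-1/2-c_3}.$$
*The same holds with $I$ in place of $\Omega_i$. If $\mathcal K=\emptyset$, we take $\mathbf d_n=0$ and $c_3=1/2$.*

**Proof.** (a) By (A.1), $|\psi''(\epsilon_i-s)-\psi''(\epsilon_i)|\le C\{\min(1,|s|/d_i)^\alpha+|s|\}$ and $|J(\epsilon_i,s)|\le C\min(1,|s|/d_i)^\alpha$. Integrating once and twice gives
$$|\psi'(\epsilon_i-s)-\psi'(\epsilon_i)+s\psi''(\epsilon_i)-J(\epsilon_i,s)|\le C(|s|^{1+\alpha}d_i^{-\alpha}+s^2),$$
$$|\psi(\epsilon_i-s)-\psi(\epsilon_i)+s\psi'(\epsilon_i)|\le C(s^2|\psi''(\epsilon_i)|+|s|^{1+\alpha}d_i^{-\alpha}+|s|^3).$$
Take $s=x_i'\theta$. The first bound times $m_i^2$ is at most $C\rho_i(z^{1+\alpha}+z^2)$. The second times $m_i$ is at most $C(z^{1+\alpha}+z^3)$. Square the expansion of $m_i\psi(\epsilon_i-s)$, using $m_i|\psi(\epsilon_i)|\le\rho_i$ and $m_i|s\psi'(\epsilon_i)|\le z$. All the claims follow.

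(b) It suffices to treat $D_i(s)=\omega_i\{1(\epsilon_i-s>a)-1(\epsilon_i>a)\}$ for one $a\in\mathcal K$. Here $\omega_i\ge0$ is the positive or negative part of one coordinate of $(x_ix_i',1)$, multiplied by $G_i^*$ or by $1$.

Since $\max m_i=O(n^{1/6})$, for $|s|\le3m_ir_n$ we have
$$ED_i(s)=-E\omega_i\{sf_i(a)+O(|s|^{1+\alpha})\},\qquad |D_i(s)|\le\bar D_i:=\omega_i1(|\epsilon_i-a|\le3m_ir_n).$$
Also $\sum E\bar D_i^2\le Cnr_n$ and $\sum E\bar D_i^3\le Cn^{7/6}r_n$. Hence $\max\bar D_i\le n^{2/5}$ with probability $1-o(n^{-1/2})$, and truncating at this level changes the mean of the sum by $o(1)$.

For fixed $(s_i)$, Bernstein's inequality shows that the truncated sum is within $n^{9/20}$ of its mean except with probability $2\exp(-cn^{1/20})$. Apply this to $s_i=x_i'\theta\pm m_i/n$, with $\theta$ in a $1/n$-net of the ball. Since each $D_i$ is monotone, the bound extends to all $\theta$. The error in the average is $O(n^{-11/20}+r_n^{1+\alpha})$, as required. ∎

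### 6.1. Proof of Proposition 4.1 and reduction to regular arrays

Put $\bar\theta=\bar\beta_n-\beta$, $\theta^*=\beta_n^*-\bar\beta_n$, and
$$\mathbf A(\theta)=n^{-1}\sum h_i(\theta),\qquad \mathbf A^*(\theta)=n^{-1}\sum\Omega_ih_i(\bar\theta+\theta).$$
Denote the four blocks of such a vector by $(A_1,\tau,A_2,s^2)$, and write $[\cdot]_1$ for the first. Both pairs of pivots have the form
$$T=\sqrt n\,\Gamma(\mathbf A(\bar\theta))\bar\theta,\qquad T^*=\sqrt n\,\Gamma^*(\mathbf A^*(\theta^*))\theta^*.$$
For $(\breve H_n,\breve H_n^*)$, take $\Gamma=\Gamma^*=A_2^{-1/2}A_1$. For $(H_n,\tilde H_n^*)$ with IID errors, take $\Gamma=(\tau/s)A_n^{1/2}$ and $\Gamma^*=(\tau/s)\hat\sigma_n\bar A_{2n}^{-1/2}\bar A_{1n}$. From here on the two cases are treated together.

*The original pivot.* Take
$$X_i=A_{2n}^{-1/2}v_i,\qquad Y_i=\big(v_i,\ h_i(0)-Eh_i(0),\ \dot h_i-E\dot h_i\big),$$
and write $U=(U_0,U_1,U_2)$. Then $\sqrt n\,\delta_i\le C\{\rho_i+(E\rho_i^2)^{1/2}\}$. By (A.3), the moment conditions for a regular array hold and $\ell_n=o(n^{-1/2})$.

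Put $\mathbf a=E\mathbf A(0)$, $\mathbf b=\mathbf d_n+n^{-1}\sum E\dot h_i$, and
$$R_i=\rho_i^2\min(1,\rho_i/\sqrt n)^\alpha,\qquad R=n^{-1}\sum R_i+n^{-c_3}.$$
With probability $1-o(n^{-1/2})$, we have $\max\rho_i\le\sqrt n$ and, by Lemma 6.5,
$$|\mathbf A(\theta)-\mathbf a-U_1-(\mathbf b+U_2)\theta|\le Cn^{-1/2}(1+\sqrt n|\theta|)^6R\qquad\text{for }|\theta|\le r_n. \tag{6.11}$$
Now $ER=O(n^{-\alpha/2}+n^{-c_3})$. Lemma 6.1(a), with $R_i-ER_i$ in place of $Y_i$, shows that $(1+|W|)^7R$ is negligible. At a cost of $o(n^{-1/2})$ in probability, we may thus also assume that $R\le1$, that $|W|\le n^{\gamma/2}$, and that $|U|$ is below a small constant.

Let $\mathcal S(\theta)=n^{-1}\sum x_i\psi(\epsilon_i-x_i'\theta)$. As $\psi$ is locally absolutely continuous, increments of $\mathcal S$ are integrals of $-[\mathbf A]_1$ along segments. By (6.11), $[\mathbf A(\theta)]_1$ is uniformly close to $A_{1n}$ on $\{|\theta|\le r_n\}$. So $\theta\mapsto\theta+A_{1n}^{-1}\mathcal S(\theta)$ is a contraction of that ball into itself. There is thus exactly one root in the ball, and it satisfies
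$$\int_0^1[\mathbf A(y\bar\theta)]_1\,dy\ \bar\theta=U_0=n^{-1/2}A_{2n}^{1/2}W,\qquad \sqrt n|\bar\theta|\le C|W|. \tag{6.12}$$

For small $u=(u_0,u_1,u_2)$, define $\vartheta(u)=[\mathbf a+u_1]_1^{-1}u_0$ and
$$M(u)=\Gamma\big(\mathbf a+u_1+(\mathbf b+u_2)\vartheta(u)\big)\,\big[\mathbf a+u_1+\tfrac12(\mathbf b+u_2)\vartheta(u)\big]_1^{-1}A_{2n}^{1/2}.$$
In both cases $M(0)=I$. Multiplying $M-I$ by a fixed cutoff equal to one near zero makes the array regular.

By (6.11), (6.12) and $R\ge n^{-1/2}$, we have $|\bar\theta-\vartheta(U)|\le Cn^{-1/2}(1+|W|)^6R$. Substituting this back into (6.11) and (6.12) gives
$$|T-M(U)W|\le Cn^{-1/2}(1+|W|)^7R. \tag{6.13}$$
Hence $\sqrt n(T-T_0)$ is negligible.

Under (A.6), $\ell_n=O(n^{-1})$. Since $R_i\le n^{-1/2}\rho_i^3$, Chebyshev's inequality gives $R\le Cn^{-1/2}$ with probability $1-O(n^{-1})$. The other exceptional events also have probability $O(n^{-1})$. So in that case
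$$P\big(|T-T_0|>Cn^{-1}(1+|T_0|)^7\big)=O(n^{-1}). \tag{6.14}$$

*The bootstrap pivot.* Put $\bar v_i=x_i\psi(\bar\epsilon_i)$, $\mathbf a^*=\mathbf A(\bar\theta)$, $\mathbf b^*=\mathbf d_n+n^{-1}\sum\dot h_i$, and
$$X_i^*=\bar A_{2n}^{-1/2}\bar v_i\xi_i,\qquad Y_i^*=\big(\bar v_i\xi_i,\ (\Omega_i-I)h_i(\bar\theta),\ (\Omega_i-I)\dot h_i\big).$$
Define $M^*$ as above from $\mathbf a^*,\mathbf b^*,\Gamma^*$ and $\bar A_{2n}$. Again $M^*(0)=I$.

With probability tending to one, $\sum\bar v_i=0$, $|\bar\theta|\le r_n$ and $n^{-1}\sum\rho_i^3\le C$. For large $n$ these imply $\max\rho_i|\bar\theta|\le1$. By Lemma 6.5(a), replacing $(\bar v_i,h_i(\bar\theta))$ by $(v_i,h_i(0))$ then changes each of
$$\mathbf a^*,\qquad n^{-1}\sum\bar v_i^{\otimes3},\qquad n^{-1}\sum\bar v_i\otimes h_i(\bar\theta)$$
by $O(|\bar\theta|^\alpha)$. By the weak law, these three quantities and $\mathbf b^*$ differ from their population counterparts by $o_p(1)$. Under (A.6) the differences are $O_p(n^{-1/2})$.

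For IID errors, the factor $\hat\sigma_n\bar A_{2n}^{-1/2}\bar A_{1n}$ is a smooth function of $\mathbf a^*$ whose value at $\mathbf a$ is $A_n^{1/2}$. Note also that $\dot M$ does not involve $u_2$. From (6.2), (6.10) and $E\xi_1^3=1$, we conclude that coefficientwise
$$\pi_n^*-\pi_n=o_p(1),\qquad\text{and}\qquad \pi_n^*-\pi_n=O_p(n^{-1/2})\ \text{ under (A.6)}. \tag{6.15}$$

The same bounds give $\delta_i^*\le C\bar\delta_i$, where $\bar\delta_i=n^{-1/2}\rho_i(1+|\xi_i|)$. So with probability tending to one the conditional array is regular, with non-random constants. Further, $\sum E\min(\bar\delta_i^3,\bar\delta_i^4)=o(n^{-1/2})$ by (A.3), whence $\ell_n^*=o_p(n^{-1/2})$.

Apply Lemma 6.5 at $\bar\theta+\theta$ and at $\bar\theta$, and use Markov's inequality to make part (b) conditional. This gives the starred form of (6.11), with $P_*$-probability $1-o_p(n^{-1/2})$ and with
$$R^*=(1+\sqrt n|\bar\theta|)^6\,n^{-1}\sum(1+|\xi_i|)^2R_i+n^{-c_3}.$$
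Here $\sqrt n|\bar\theta|=O_p(1)$. Since $\sum\bar v_i=0$, the bootstrap estimating function equals $U_0^*$ at $\theta=0$. The argument leading to (6.13) therefore applies conditionally. It completes the proof of Proposition 4.1 and gives
$$P_*\big(\sqrt n|T^*-T_0^*|>\varepsilon\big)=o_p(n^{-1/2})\qquad\text{for every }\varepsilon>0. \tag{6.16}$$

Under (A.6), consider the event
$$\mathbf Q_n(L)=\Big\{\sqrt n|\bar\theta|\le L,\ \ n^{-1}\sum\rho_i^6\le L\Big\}.$$
On $\mathbf Q_n(L)$, apart from a set of probability $o(1)$, the same argument gives $\ell_n^*=O(n^{-1})$ and the conditional form of (6.14). The constants depend on $L$ but not on the data. ∎

### 6.2. Proof of Theorem 5.1(a) and (b)

It suffices to argue along subsequences on which $A_{2n}$ converges to some matrix $A$. Part (a) is then Lemma 6.4 with $V_i=A^{-1/2}v_i$.

For (b), we check that $V_i=A^{-1/2}v_i\xi_i$ satisfies the hypotheses of Lemma 6.3 conditionally, for almost every error sequence. By the weak law, (6.8) holds almost surely along a subsequence of $q$. By (N.2) and independence,
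$$\prod_i|\varphi(t'v_i)|=0 \tag{6.17}$$
almost surely for each fixed $t\ne0$. We need (6.17) for all $t\ne0$ simultaneously.

Let $N_q(t)^2=\sum_{i\le q}(1-|\varphi(t'v_i)|^2)$ and $\mathcal R=\{t:N_\infty(t)<\infty\}$. Outside $\mathcal R$, (6.17) is automatic. By the triangle inequality, $\mathcal R$ is a subgroup of $\mathbb R^p$. By (6.1) and (6.8), zero is almost surely isolated in it. So $\mathcal R$ is almost surely closed and countable.

For a closed ball $D$, compactness gives
$$\{\mathcal R\cap D\ne\emptyset\}=\Big\{\sup_q\min_{t\in D}N_q(t)<\infty\Big\}.$$
This is a tail event, so it has probability zero or one. A closed set is determined by the rational closed balls that it meets. Hence $\mathcal R$ almost surely equals a non-random countable set, and (6.17) holds almost surely for all $t\ne0$.

Pass to a further subsequence along which the convergences in probability of Section 6.1 hold almost surely, including (6.16) for rational $\varepsilon$. Lemma 6.4 now applies conditionally and gives the expansion $\Psi_n^*$. By (6.15), it may be replaced by $\Psi_n$. ∎

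### 6.3. Proof of Theorem 5.1(c)

Fix $t\ne0$ and put $t_n=A_{2n}^{1/2}t$. Define
$$\omega_n=E\exp\{-(t_n'T)^2+\iota\sqrt n\,t_n'T\},$$
and define $\omega_n^*$ from $E_*$ and $T^*$ with the same $t_n$. The function $x\mapsto e^{-x^2+\iota\sqrt nx}$ has total variation $O(\sqrt n)$. So integration by parts gives
$$|\omega_n-\omega_n^*|\le C\sqrt n\sup_{B\in\mathscr H}|P_*(T^*\in B)-P(T\in B)|. \tag{6.18}$$
We shall find $t$ for which the left side stays away from zero with probability bounded away from zero.

*Bounds for $\omega_n$.* Under (A.5), the sum $S=(W,\sqrt nU_0,\sqrt nU_1)$ has bounded covariance and satisfies Lindeberg's condition. By Lemma 6.1(a), $|U|^2=o_p(n^{-1/2})$. With $\eta_i=t_n'X_i=t'v_i$, (6.13) therefore gives
$$\omega_n=E\big[e^{\iota\sum\eta_i}F(S)\big]+o(1),\qquad F(S)=\exp\{-(t_n'W)^2+\iota\,t_n'\dot M[\sqrt nU]W\}.$$
The exponent of $F$ is a quadratic form with bounded coefficients and non-positive real part. For a standard normal vector $Z$ and a complex symmetric matrix $\Xi$ with $\operatorname{Re}\Xi\ge0$, we have $|Ee^{-Z'\Xi Z}|=|\det(I+2\Xi)|^{-1/2}$. The central limit theorem along subsequences thus gives $|EF(S)|\ge c_0-o(1)$ for some $c_0>0$.

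We claim that, for each fixed $q$,
$$|\omega_n|\ge c_0\prod_{i\le q}|Ee^{\iota\eta_i}|-2N\big((\eta_i)_{q<i\le n}\big)-o(1). \tag{6.19}$$
Indeed, by (6.1), $\exp(\iota\sum_{i>q}\eta_i)$ is within $\sqrt2\,N((\eta_i)_{q<i\le n})$ in $L^2$ of a constant of modulus one. Deleting the first $q$ summands changes $F(S)$ by $o_p(1)$ and makes it independent of $\eta_1,\dots,\eta_q$.

We also claim that for each $\varepsilon>0$ there is $L$ such that
$$N\big((\eta_i)_{i\le n}\big)\ge L\quad\text{implies}\quad|\omega_n|\le\varepsilon+o(1). \tag{6.20}$$
To see this, cut $F$ off smoothly outside a large ball, at a cost of at most $\varepsilon/2$. The Fourier transform of the result has an integrable bound independent of $n$. Now use Fourier inversion and the bound
$$|E\exp(\iota\textstyle\sum\eta_i+\iota s'S)|\le\exp\{-\tfrac12(N(\eta)-C|s|)_+^2\}.$$

*Bounds for $\omega_n^*$.* Lemma 6.5(a) gives $|h_i(\bar\theta)|\le|h_i(0)|+C\rho_i$ with probability tending to one. By (A.5), $S^*$ then satisfies Lindeberg's condition in probability, and its covariance has a non-random bound with probability tending to one. Hence (6.19) and (6.20) hold for $\omega_n^*$, with non-random $c_0$ and $L$, with $o_p(1)$ in place of $o(1)$, and with
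$$\eta_i^*=(t'v_i+e_i)\xi_i,\qquad e_i=t_n'\bar A_{2n}^{-1/2}\bar v_i-t'v_i .$$
Here and below, $N$ is computed conditionally for bootstrap variables.

By Lemma 6.5(a), (6.11) and (6.12), $|e_i|\le Cn^{-1/2}\rho_i(|S|+o_p(1))$ uniformly in $i$. In particular $\sum|e_i|^3=o_p(1)$. Since $\sum\bar v_i=0$, we have $\sum e_i=-\sqrt n\,t_n'W$, and so $\sum e_i^2\ge(t_n'W)^2$. Thus (6.1) gives
$$|t_n'W|-o_p(1)\le N\big((e_i\xi_i)_{i\le n}\big)\le C|S|+o_p(1). \tag{6.21}$$

We also use the mixing property of the central limit theorem (Rényi (1958)). Conditioning on a fixed event $\mathcal D$ of positive probability does not change the subsequential normal limits of $S$. This follows by approximating $\mathcal D$ by events that depend on finitely many errors.

*Case 1: (N.1) fails at $t$.* Let $\Pi=\prod|\chi_i(t)|>0$. Letting $q\to\infty$ in (6.19) gives $\liminf|\omega_n|\ge c_0\Pi$.

If $N_\infty(t)=\infty$ almost surely, then $N(\eta^*)\to\infty$ in probability, by the upper bound in (6.21). Otherwise $\mathcal D=\{N_\infty(t)\le L_1\}$ has positive probability for some $L_1$, and on $\mathcal D$,
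$$N(\eta^*)\ge|t_n'W|-L_1-o_p(1).$$
In either situation, $\liminf P(N(\eta^*)\ge L)>0$ for every $L$. By (6.20), $\liminf P(|\omega_n^*|\le c_0\Pi/2)>0$. Now (6.18) gives the claim.

*Case 2: (N.1) holds and (N.2) fails at $t$.* Part (a) and integration by parts allow us to replace the law of $T$ by $\Psi_n$ in $\omega_n$, at a cost of $o(1)$. Hence $\omega_n\to0$.

For some $\Pi>0$, the event $\{\prod_i|\varphi(t'v_i)|\ge\Pi\}$ has positive probability. Given $\varepsilon>0$, so does its intersection $\mathcal D$ with $\{N((t'v_i\xi_i)_{i>q})\le\varepsilon\}$, if $q$ is large. By mixing, $\liminf P(\mathcal D\cap\{|S|<\varepsilon\})>0$. On this event, (6.19) and (6.21) give
$$|\omega_n^*|\ge c_0\Pi-C\varepsilon-o_p(1).$$
Choose $\varepsilon$ small and apply (6.18). ∎

### 6.4. Proof of Theorem 5.1(d)

By (6.1) and (N.3), condition (6.5) holds with $\lambda_n=n$. By Lemma 6.2, the law of $\tilde T=T_1+\lambda_n^{-1}\zeta_1$ is within $O(n^{-1})$ of $\Psi_n$ in total variation. With $\zeta=(\zeta_1,\zeta_2)$, we have $|\tilde T-T_0|\le Cn^{-1}|\zeta|(1+|T_0|)$.

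For convex $B$ and $y\ge1$, put
$$D_y=\{x:\operatorname{dist}(x,\partial B)\le yn^{-1}(1+|x|)^7\}.$$
The volume of $(\partial B)^\varepsilon\cap\{|x|\le j\}$ is at most $C\varepsilon j^{p-1}$. This is because the inner and outer parallel surfaces of $B$ are convex, so the area of each inside the ball is at most that of the sphere. Summing over unit shells gives $|\Psi_n|(D_y)\le Cy/n$.

Choose $L$ with $P(|\zeta|\le L)\ge1/2$. As $\zeta$ is independent of $T_0$,
$$P(T_0\in D_y)\le2P(\tilde T\in D_{Cy})\le Cy/n .$$
By (6.14) and independence again,
$$|P(T\in B)-P(\tilde T\in B)|\le P\big(T_0\in D_{C(1+|\zeta|)}\big)+O(n^{-1})=O(n^{-1}).$$
Thus $\sup_{B\in\mathscr C}|P(T\in B)-\Psi_n(B)|=O(n^{-1})$. The argument works for any $\lambda_n\ge cn$.

It remains to verify (6.5) for the bootstrap. We have
$$E|\varphi(t'v_i)|^2=E\operatorname{Re}\chi_i(\xi_1^{\rm s}t)\le E|\chi_i(\xi_1^{\rm s}t)|. \tag{6.22}$$
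Since $P(|\xi_1^{\rm s}|\ge c)>0$, (N.3) gives $EN_n(t)^2\ge cn$ for $|t|\ge b$, where $b>0$ is any fixed number. The function $N_n$ is Lipschitz with constant $(\sum|v_i|^2)^{1/2}=O_p(\sqrt n)$. Apply Hoeffding's inequality on a $1/n$-net, as is usual for empirical characteristic functions (cf. Hall (1992), Chapter 5). With probability tending to one,
$$N_n(t)\ge c\sqrt n\qquad\text{for all }b\le|t|\le n.$$

On $\mathbf Q_n(L)$, replacing $v_i$ by $\bar v_i$ changes $N_n(t)$ by at most $|t|(\sum|\bar v_i-v_i|^2)^{1/2}\le C_L|t|$. Together with (6.1) for small $t$, this proves the conditional form of (6.5) with $\lambda_n=c_Ln$. Therefore on $\mathbf Q_n(L)$, apart from a set of probability $o(1)$,
$$\sup_{B\in\mathscr C}|P_*(T^*\in B)-\Psi_n^*(B)|\le C_L/n. \tag{6.23}$$
Since $\liminf_nP(\mathbf Q_n(L))\to1$ as $L\to\infty$, (6.15) completes the proof. ∎

### 6.5. Proof of Proposition 5.1

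For unit vectors $t$, the average $n^{-1}\sum E(t'v_i)^2$ is bounded below by (A.2). The events $\{\rho_i>L\}$ contribute at most $C/L$ to it. Hence, for suitable $c$ and $L$,
$$\sum_{i\le n}P(|t'v_i|\ge c,\ \rho_i\le L)\ge cn$$
for large $n$, uniformly in unit $t$. On the displayed event, $c\le|t'v_i|\le L$ and $c/L\le|t'x_i|\le L$. In particular, the last inequalities hold for at least $cn$ indices.

This proves (d). It also proves (b) and the first claim of (c), because the modulus of a non-lattice characteristic function is bounded away from one on compact sets not containing zero.

If $\psi(\epsilon_1)$ is lattice with maximal span $h$, then $1-|Ee^{\iota s\psi(\epsilon_1)}|$ is bounded above and below by constant multiples of $\operatorname{dist}(hs/2\pi,\mathbb Z)^2$. This gives the rest of (c).

Finally, (5.1) clearly implies (N.1). Since $P(\xi_1^{\rm s}\ne0)>0$, (5.1) and (6.22) give $\sum_i(1-E|\varphi(t'v_i)|^2)=\infty$, which implies (N.2). ∎

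### 6.6. Proof of Theorems 4.1 and 4.2

Theorems 4.1(a) and 4.2(a) follow from Theorem 5.1 and Proposition 5.1. For Theorem 4.1(b), let the first coordinate of each $x_i$ be one, and let $h$ be the span of $\psi(\epsilon_1)$. At $t=(2\pi/h,0,\dots,0)'$ we have $|\chi_i(t)|=1$ for all $i$. So (N.1) fails and Theorem 5.1(c) applies.

In Theorem 4.2(b), $P(H_n\le0)=1/2$. Let $\hat\kappa_n$ be the sample skewness. Since $Q(0)=0$, formula (6.2) gives
$$\Psi_n^*((-\infty,0])=\frac12+\frac{\hat\kappa_n}{6\sqrt{2\pi n}} .$$
Fix $L_0>E\rho_1^6$. By (6.23), on $\mathbf Q_n(L_0)$ and apart from a set of probability $o(1)$,
$$n\Delta_n(\mathscr H)\ge\frac{\sqrt n|\hat\kappa_n|}{6\sqrt{2\pi}}-C_{L_0}.$$
The pair $(\sqrt n\,\bar\theta,\sqrt n\,\hat\kappa_n)$ converges in law to $N(0,\operatorname{diag}(1,6))$, and the claim follows. ∎

## 7. Conclusion

Under (A.1)–(A.5), the studentized perturbation bootstrap of DL is S.O.C. exactly when (N.1) and (N.2) hold. Neither Cramér condition is needed, and the pivots require no smoothing or further modification. For IID errors with a non-lattice score, the weights need only have the right three moments. With more smoothness and moments, and Cramér's condition on the score alone, the error is $O_p(n^{-1})$ over convex sets, and this order is attained.

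Necessity has been proved under fourth moments, whereas sufficiency uses third moments. We make no claim about necessity when the fourth moment is infinite, or about the rate $n^{-1}$ for scores with corners.
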